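# Mean convex free boundary flow with an arbitrary barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelen, Haslhofer, Ivaki and Zhu proved that a mean convex free boundary flow in a mean convex domain has convex limit flows and a singular set of dimension at most $n-1$. For a general barrier, which the surface can hit and "pop" against, they proved the bound $n$. We show that for every barrier all limit flows are convex, and that the set of pop times has dimension zero. For real analytic barriers we lower the bound $n$ to $n-1$, except when a whole component of the barrier pops at one instant.

## 1. Introduction

Let $D$ be a smooth compact domain in a Riemannian manifold $N^{n+1}$, with *barrier* $\Sigma=\partial D$. Its mean curvature $H_\Sigma$ is signed to be positive for a Euclidean ball. Let $K\subset D$ be a smooth compact strictly mean convex domain with free boundary. Write $K_t$ for its free boundary level set flow, $\mathcal K$ for the space-time track, and $\mathcal S$ for the singular set in $\{t>0\}$. Boundaries of subsets of $D$ are relative to $D$. Dimensions and Hausdorff measures in space-time are parabolic.

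A *limit flow at $X$* is a limit of parabolic rescalings about points $X_i\to X$ of the support, at scales $r_i\to0$. It is defined in $\mathbb R^{n+1}$ or in a half-space $\mathbb H$. In the second case we extend it by reflection. Call a limit flow **standard** if:

- it has multiplicity one and convex time slices, and is smooth until it becomes extinct;
- after reflection, either it is a static half-space, or it has $H>0$, sweeps out all of space and is $1$-noncollapsed.

The **barrier plane** is the flow with $K'_t=\partial\mathbb H$, either for all time (static) or up to a time at which it vanishes (quasistatic). A **pop point** is a point where the barrier plane is a tangent flow. Let $\mathcal P\subset\mathcal S$ be the set of pop points.

### Previous results

The main theorems of Edelen–Haslhofer–Ivaki–Zhu [EHIZ, Theorems 1.1 and 1.2] extend White's theory [W2, W3] as follows.

- If $D$ is mean convex, then $\dim\mathcal S\le n-1$ and every limit flow is standard.
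- If $D$ is arbitrary, then $\dim\mathcal S\le n$. Equality holds when a round sphere collapses onto the inner boundary of an annulus.

Popping was identified by Edelen [E2], who also proved a convexity estimate for smooth flows with general barriers [E1]. More recently, Bao–Haslhofer [BH1, BH2] proved canonical neighborhood and well-posedness theorems for (half-)cylindrical singularities in arbitrary Euclidean domains. Ghosh [G] proved uniqueness of half-cylindrical tangent flows. These results do not describe pop points. To my knowledge, the bound $n$ has remained the best result on $\mathcal P$.

### New results

**Theorem A (structure).** *Let $D$ be arbitrary.*

1. *Every limit flow other than the barrier plane has multiplicity one and convex time slices, and is smooth until it becomes extinct.*
2. *$\mathcal P$ is closed, $\dim(\mathcal S\setminus\mathcal P)\le n-1$, and all limit flows at points outside $\mathcal P$ are standard.*
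3. *A limit flow at $(p,t)\in\mathcal P$ either is standard, or is defined in a half-space and stays within bounded distance of $\partial\mathbb H$. Unless all points of $\Sigma$ near $p$ pop, one such limit flow is half of a Grim hyperplane (grim reaper $\times\,\mathbb R^{n-1}$).*

**Theorem B (the pop set).** *Let $D$ be arbitrary and let $I\subset(0,\infty)$ be a compact interval. There is $\tau\in C^\infty(\Sigma)$ such that every pop point $(p,t)$ with $t\in I$ satisfies*
$$\tau(p)=t,\qquad d\tau(p)=0,\qquad \nabla^2\tau(p)\ge0,\qquad H_\Sigma(p)<0 .$$
*The set of pop times in $I$ has Minkowski dimension zero, and $\mathcal H^n(\mathcal S\cap\{t\in I\})<\infty$.*

Thus, for every barrier, the conclusions that [EHIZ, Theorems 1.1 and 1.2] give for mean convex barriers hold outside a closed set of times of Hausdorff dimension zero. By slicing, the singular set has dimension at most $n-3$ at almost every time, where the bound $n$ gave $n-2$. For $n=2$ the singular times have dimension at most $1/2$, where the bound $n$ gave nothing.

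**Theorem C (analytic barriers).** *Suppose that $\Sigma$, and the metric near $\Sigma$, are real analytic. Then $\mathcal P$ is the union of*

- *finitely many sets $\Sigma_j\times\{t_j\}$, where $\Sigma_j$ is a component of $\Sigma$ on which $H_\Sigma<0$ everywhere, and*
- *a set with finite $\mathcal H^{n-1}$ measure in each compact time interval in $(0,\infty)$.*

*Hence $\dim\mathcal S\le n-1$ if each component of $\Sigma$ has at least one point with $H_\Sigma\ge0$. This includes every bounded analytic domain in $\mathbb R^{n+1}$ with connected boundary.*

The initial surface need not be analytic. The dimension bound in Theorem A(2) is implicit in [EHIZ, §7.1]. The statement on limit flows there overlaps with [BH2] once tangent flows are known to be cylindrical. The main new assertions are A(1), A(3), B and C.

**Sharpness.** The annulus shows that the exceptional components in Theorem C occur. Analyticity is needed even when $D$ is diffeomorphic to a ball. Take $\chi\in C_c^\infty(B_1^n)$ with $0\le\chi\le1$, and let $D$ agree in $B_3$ with
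$$\{x_{n+1}\ge\chi(x')\sqrt{1-|x'|^2}\},$$
where the right side is extended by zero. If $K=D\cap\bar B_2$, then $\partial K_t$ is a shrinking hemisphere until its radius is $1$. It then pops over $\{\chi=1\}$, which can be any compact subset of $B_1^n$.

**Method.** Near a pop point, $K_t$ is a thin film on the barrier, of thickness $O(r^2)$ at scale $r$. A hole in a film of thickness $h$ spreads with speed at least $c/h$. So the film is a graph on a region $t<-C|x|^3$, which is much larger than a parabolic region. This forces it to be smooth up to the pop point. The resulting picture resembles that of Figalli–Ros-Oton–Serra [FRS] for the Stefan problem.

## 2. Quoted results

Fix a compact time interval $I\subset(0,\infty)$, enlarged slightly when needed. Constants may depend on $D$, $K$ and $I$. Put $Q((x,t),\rho)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. Facts (F1)–(F5) come from [EHIZ], in the arXiv numbering. None of them assumes that $D$ is mean convex.

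**(F1)** (Proposition 3.1, Theorem 1.6.) There is a continuous arrival time $u:D\to[0,\infty]$ with $K_t=\{u\ge t\}$ and $\partial K_t=\{u=t\}$ for $t>0$. At regular points with time in $I$ we have $H\ge c_0>0$ and $|A|\le\Lambda H$.

**(F2)** (§5, based on [E2].) Blow-up sequences subconverge as Brakke flows, and their tracks and supports subconverge in the Hausdorff sense. A limit flow $\mathcal K'$ has nested slices, has support $\partial\mathcal K'$, and is one-sided minimizing. Near a point of density one of the reflected limit, the convergence is smooth in a two-sided neighborhood.

Let $\Theta$ be the reflected Gaussian density, which is upper semicontinuous. Let $\theta(s)$ be the Gaussian density ratio at the origin and scale $s$ of a reflected limit flow with centers $X_i\to X$. Its *entropy* is $\theta(\infty)$. The monotonicity formula gives
$$\limsup\Theta(X_i)\le\theta(s)\le\Theta(X).$$
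It also shows that $\theta$ does not decrease if the scales $r_i$ are replaced by larger ones tending to $0$. Tangent flows are self-similar for $t<0$.

**(F3)** (Proposition 5.3.) A reflected limit flow supported in a static plane is a static half-space with multiplicity one boundary, or a *double plane*. The latter means that $\mathcal K'$ is a static or quasistatic plane, with multiplicity two. Before reflection, a double plane is a plane in $\mathbb R^{n+1}$, a half-plane orthogonal to $\partial\mathbb H$, or the barrier plane.

**(F4)** (Sheeting, Corollaries 6.12–6.14.) For each $\eta>0$ there is $\varepsilon>0$ with the following property. Suppose $\rho\le\varepsilon$ and that, in $Q(X,4\rho)$, the set $\mathcal K$ is $\varepsilon\rho$-Hausdorff close to a static double plane of one of the three kinds. Then in $Q(X,2\rho)$ it is the region between smooth graphs $f\le g$ with scale-invariant $C^{2,1}$ norms at most $\eta$. Here $f$ is nondecreasing and $g$ is nonincreasing in time.

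For the first two kinds, both graphs move by mean curvature, with free boundary for the second kind. For the third kind, $f=0$ describes the barrier and the graph of $g$ moves by mean curvature.

**(F5)** (Corollary 6.15, Theorem 6.21.) The only double plane that can be a tangent flow of $\mathcal K$ is the quasistatic barrier plane.

**(F6)** ([BLL, Theorems 1.2 and 1.3], building on [Wa].) A smooth convex ancient flow in $\mathbb R^{n+1}$ with $H>0$ satisfies one of two alternatives.

- Its bodies exhaust $\mathbb R^{n+1}$, and its inscribed radius is at least $1/H$.
- It lies in a slab, its blow-down is a plane of multiplicity two, and a sequence of its rescaled translates converges to a Grim hyperplane.

We also use White's stratification [W1] and the standard interior estimates and Harnack inequality for parabolic equations [Li].

## 3. Limit flows

Let $\mathscr F$ be the class of reflected limit flows at points with time in $I$, up to Euclidean motions and time translations. By a diagonal argument, limits of rescalings of a limit flow at $X$, about points of its support, are again limit flows at $X$. So $\mathscr F$ contains the tangent flows and blow-downs of its members.

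**Lemma 1.** *A flow in $\mathscr F$ that is self-similar for $t<0$ is a static half-space, a double plane, or a multiplicity one shrinking solid cylinder $\mathbb R^k\times B^{n+1-k}$ with $0\le k\le n-1$.*

*Proof.* First let $Y$ be a point of any flow in $\mathscr F$ at which some tangent flow is a static plane. If the multiplicity is one, then by (F1) and (F2) the flow is smooth near $Y$ and satisfies $|A|\le\Lambda H$.

If the multiplicity is two, apply (F4) to the blow-up sequence and pass to the limit, reflecting if necessary. Near $Y$ we get two graphical flows $f\le g$ that touch at $Y$ and satisfy $|A|\le\Lambda H$. By the strong maximum principle and their opposite monotonicity in time, they coincide and are static. Hence they are flat.

Next we exclude nonplanar stationary cones, as in [EHIZ, Proposition 6.2]. If one occurs, choose one, $C_0\times\mathbb R^k$, with $k$ maximal. Tangent flows off the spine are then planes, so $C_0\setminus\{0\}$ is embedded and totally geodesic. If $\dim C_0\ge2$, its link is a single equator, because any two equators meet. So $C_0$ consists of rays in $\mathbb R^2$. By stationarity, consecutive rays make angles less than $\pi$. Since the support is $\partial\mathcal K'$, one of the wedges lies outside $K'_t$. Filling in its corner contradicts one-sided minimization.

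Now take a self-similar flow in $\mathscr F$. Its tangent flows at negative times are static cones [W1], hence planes. So its slice at $t=-1$ is a smooth properly embedded shrinker with bounded area ratios. Each component has $H\ge0$, and components of multiplicity two are flat. By [CM, Theorem 0.17], each component is therefore a plane through the origin or a round cylinder. Any two of these meet, so there is only one component. $\square$

Cylinders have density strictly between $1$ and $2$. Together with (F5), this gives
$$\Theta\le2,\qquad \mathcal P=\{\Theta=2\}. \tag{1}$$
So $\mathcal P$ is closed. All tangent flows on $\mathcal S\setminus\mathcal P$ are cylindrical, and stratification gives $\dim(\mathcal S\setminus\mathcal P)\le n-1$.

Applying Lemma 1 to blow-downs shows that entropy takes finitely many values on $\mathscr F$, all at most $2$. A flow in $\mathscr F$ with a point of density $2$ is self-similar about that point, so it is a double plane. In any other flow in $\mathscr F$, each point is either regular with multiplicity one or cylindrical, and the singular set has dimension at most $n-1$.

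**Lemma 2.** *Suppose $\mathcal K'\in\mathscr F$ is not a double plane and has $A\ge0$ at its regular points. Then all its slices are convex. Before extinction they have nonempty interior and regular boundary. Moreover, $\mathcal K'$ is a static half-space, is a static slab, or has $H>0$.*

*Proof.* Comparison with shrinking spheres shows that the time-$t$ slice of the support is $\partial K'_t$. The time-zero slice of a shrinking solid cylinder is its axis. Hence:

$(*)$ If $(x,t)$ is singular, then $x\in\operatorname{int}K'_s$ for all $s<t$, and $x$ lies in no convex subset of $K'_t$ with nonempty interior.

*Step 1.* For almost every $s$, the singular set of $\partial K'_s$ is $\mathcal H^{n-1}$-null, so almost every $2$-plane misses it. Fix such an $s$ and a component $V$ of $\operatorname{int}K'_s$.

Suppose $[a,b]\cup[b,c]\subset V$ and that the plane through $a,b,c$ misses the singular set. We claim $[a,c]\subset V$. If not, move $c'$ from $b$ to $c$ until $[a,c']$ first meets $\partial V$. This segment lies in $K'_s$, which is locally convex near each contact point. So the contact set is open and closed in the segment. This is impossible, since $a\in V$.

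Applying the claim to generic polygonal paths shows that $\bar V$, and hence $V$, is convex. By $(*)$, $\partial V$ is regular. Thus $\bar V$ is a component of $K'_s$.

*Step 2.* For $x\in K'_t$ and $s\le t$, let $C_s(x)$ be the component of $K'_s$ containing $x$. If $s<t$, then $x$ lies in the closure of a component of $\operatorname{int}K'_s$. This follows from $(*)$ at singular points and is clear at other points. So $C_s(x)$ has nonempty interior, and it is convex for almost every $s<t$.

The intersection of these convex sets is $C_t(x)$. Hence all components of all slices are convex. By $(*)$, for $s<t$ the set $C_s(x)$ has regular boundary and is open in $K'_s$.

*Step 3.* We show that components do not split. Let $x,z\in K'_t$, suppose $[x,z]\subset K'_s$ for some $s\le t$, and take the largest such $s$. If $s<t$, choose $o\in\operatorname{int}C_s(x)$. The segments $[o,x]$ and $[o,z]$ meet $\partial K'_s$ at most at $x$ and $z$, transversally and at regular points. Since $x$ and $z$ remain in the flow, both segments remain in it slightly after time $s$. By Step 2 so does $[x,z]$, a contradiction. Thus $s=t$.

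If $K'_t$ had two components, they would therefore come from disjoint smooth ancient flows $\partial C_s(x)$ and $\partial C_s(z)$, $s<t$. Each has entropy at least $1$, with equality only for a static plane. The total is at most $2$, so $C_s(x)$ and $C_s(z)$ are disjoint static half-spaces. The blow-down then has slices $\mathbb R^{n+1}$ but nonempty support at negative times. This contradicts (F2).

Finally, suppose $H$ vanishes at a regular point. By the strong maximum principle, a boundary component is a static plane at all earlier times. By convexity the slice is a half-space or a slab. It remains so by avoidance and local regularity. $\square$

The next lemma is a version of the Huisken–Sinestrari estimate [HS]. For smooth flows, see the localizations in [La, LNZ]. Let $\lambda_1$ be the least principal curvature.

**Lemma 3.** *Suppose $\mathcal K'\in\mathscr F$ is not a double plane, and let $\varepsilon>0$. If the regular points with $\lambda_1<-\varepsilon H$ do not accumulate at any singular point, then there are no such points.*

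*Proof.* Where $H>0$, put $S=A/H$, so that $|S|\le\Lambda$. Let $\chi\ge0$ be a smooth convex function that is positive exactly on $(-\infty,-\varepsilon)$. Then $\psi(S)=\operatorname{tr}\chi(S)$ is smooth and convex. Put
$$\ell=\log\psi+\delta|S|^2,\qquad \delta=\frac1{8\Lambda^2}.$$
For any symmetric matrix $E$,
$$D^2\ell(E,E)\ge-(D\log\psi\cdot E)^2+2\delta|E|^2\ge-2(D\ell\cdot E)^2+\delta|E|^2 .$$

Let $m=n+4$, let $q\ge2m$ be an even integer to be chosen, and set
$$W=v^2=H^me^{q\ell},\qquad v\ge0,$$
extended by zero where $H=0$ or $\psi=0$. As a function of $A$, $v$ is homogeneous of degree $m/2>2$. Since $|A|\le\Lambda H$, it follows that $v$ is $C^2$ on the regular set. For the same reason, the zeros of $H$ do not affect the integrations by parts below. By hypothesis, the support of $W$ misses the singular set.

Write $\Box=\partial_t-\Delta$, $\xi=\nabla\log H$ and $\omega=q\nabla\ell$. Then $\Box\log H=|A|^2+|\xi|^2$ and $\Box S=2\nabla_\xi S$. Hence
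$$\frac{\Box W}{W}\le m|A|^2+m|\xi|^2+2\xi\cdot\omega+\tfrac2q|\omega|^2-|m\xi+\omega|^2-q\delta|\nabla S|^2 .$$
We have $m|\xi|^2+2\xi\cdot\omega=\frac1m(|m\xi+\omega|^2-|\omega|^2)$ and $m\xi+\omega=\nabla\log W$. Therefore
$$\Box W\le m\Lambda^2H^2W-2|\nabla v|^2-q\delta W|\nabla S|^2. \tag{2}$$

The Ricci identity and the Gauss equation give
$$\nabla_i\nabla_jS_{kl}-\nabla_j\nabla_iS_{kl}=H^2\,\mathcal C(S)_{ijkl},$$
where $\mathcal C$ is cubic in $S$. In terms of the eigenvalues of $S$, we have $|\mathcal C_{ijij}|=|\kappa_i\kappa_j(\kappa_i-\kappa_j)|$. Where $W>0$ we have $\kappa_1<-\varepsilon$ and $\kappa_n\ge1/n$, so $|\mathcal C|\ge c(n,\varepsilon)>0$.

Let $\zeta\ge0$ be a compactly supported space-time cutoff and put $f=v\zeta$. Pair the last identity with $f^2\mathcal C$ and integrate by parts:
$$\int f^2H^2\le C\int\big(f^2|\nabla S|^2+f|\nabla f||\nabla S|\big).$$
Thus, with $C_*$ independent of $q$,
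$$(m\Lambda^2+1)\int f^2H^2\le\tfrac12\int|\nabla f|^2+C_*\int f^2|\nabla S|^2. \tag{3}$$
Fix $q\ge C_*/\delta$. By (2) and Young's inequality,
$$\frac d{dt}\int W\zeta^2\le\int\zeta^2\big(m\Lambda^2H^2W-|\nabla v|^2-q\delta W|\nabla S|^2\big)+\int W\big(5|D\zeta|^2+2\zeta|\zeta_t|\big).$$
Use (3) and integrate in time to get
$$\iint H^2W\zeta^2\le\iint W\big(6|D\zeta|^2+2\zeta|\zeta_t|\big).$$

Take $\zeta=\eta^{(m+2)/2}$, where $\eta$ is a standard cutoff for $Q(0,R)\subset Q(0,2R)$. The right side is at most $CR^{-2}\iint W\eta^m$. The part where $H^2\eta^2\ge2CR^{-2}$ can be absorbed on the left. Elsewhere $W\eta^m\le C'R^{-m}$. The area ratios are bounded, so
$$\iint_{Q(0,R)}H^2W\le C''R^{n-m}.$$
Letting $R\to\infty$ gives $W\equiv0$. $\square$

**Proposition 4.** *Every flow in $\mathscr F$ other than a double plane satisfies the conclusions of Lemma 2.*

*Proof.* We use induction on the finitely many values of the entropy. If a singular point has density equal to the entropy, the flow is a shrinking cylinder and we are done. So assume that all singular points have smaller density.

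Suppose regular points $Y_i$ with $\lambda_1<-\varepsilon H$ converge to a singular point $Y$. Rescale about $Y_i$ so that the two-sided regularity scale becomes $1$. A subsequential limit belongs to $\mathscr F$ and is regular at the origin. By the local regularity theorem it is not a static half-space.

The entropy of this limit is at most the density at $Y$. So it is neither a slab nor a double plane, and the induction hypothesis applies. Thus $A\ge0$ and $H>0$ at the origin, contradicting $\lambda_1\le-\varepsilon H$.

Lemma 3 now applies for every $\varepsilon>0$. Hence $A\ge0$, and Lemma 2 finishes the proof. $\square$

**Lemma 5.** *If a limit flow has entropy $2$, then it is defined in a half-space and its blow-downs are the barrier plane.*

*Proof.* By (1), it is a limit flow at a pop point $X$. A blow-down is a double plane, obtained from some centers $X_i=(x_i,t_i)\to X$ and scales $r_i\to0$. By (F2), any limit with these centers and scales $r_i\le s_i\to0$ has $\theta\equiv2$. So it is a double plane through the origin.

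Put $d_i=\operatorname{dist}(x_i,\Sigma)$ and $\sigma_i=\max(r_i,d_i)$. For $s_i\ge\sigma_i$, such a limit is defined in a half-space. It is therefore of one of two types: orthogonal to $\partial\mathbb H$, or equal to $\partial\mathbb H$.

Suppose the blow-down is not the barrier plane. Then the limit at scales $\sigma_i$ is of the first type, because either it is a dilate of the blow-down or the origin is not on $\partial\mathbb H$. On the other hand, if $\sigma_i'\to0$ slowly enough, the limit at scales $\sigma_i'$ is a tangent flow at $X$. By (F5) it is of the second type.

By compactness, the rescalings at all scales in $[\sigma_i,\sigma_i']$ are close to one of the two types, with error tending to $0$ uniformly. So there are scales $s_i$ with a limit of the first type such that the scales $2s_i$ have a limit of the second type. These limits differ by a dilation, a contradiction. $\square$

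**Proof of Theorem A.** By Lemma 5, the barrier plane is the only double plane that occurs. Part 1 then follows from Proposition 4.

Consider a limit flow of entropy less than $2$ that is not a static half-space. It has $H>0$ and satisfies the first alternative of (F6). Exterior noncollapsing follows from convexity.

Moreover, no point lies in all its slices. Otherwise its limit as $t\to+\infty$ would be a static flow in $\mathscr F$. By Proposition 4, the slices of that flow contain a hyperplane. Every $K'_t$ would then contain a hyperplane and so have flat boundary. Thus limit flows of entropy less than $2$ are standard. With (1), this proves part 2.

A limit flow of entropy $2$ lies in a slab, by Proposition 4 and (F6). By Lemma 5 the slab is parallel to $\partial\mathbb H$.

Finally, suppose $x_i\in\Sigma$ tend to $p$ and $X_i=(x_i,u(x_i))\notin\mathcal P$. Fix $\theta_*<2$ larger than all cylinder densities. Blow up about $X_i$ at a scale where the density ratio crosses $\theta_*$. These scales tend to $0$, since $\Theta(p,t)=2$.

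The limit has entropy $2$, and density at most $\theta_*$ at the origin, which lies on $\partial\mathbb H$. So it is neither a double plane nor a static slab. By (F6) and Lemma 5, half of a Grim hyperplane lying along $\partial\mathbb H$ is a limit flow at $(p,t)$. $\square$

## 4. The film near a pop point

Let $y$ denote the distance to $\Sigma$. The first lemma is a variant of White's expanding hole theorem [W2]. It assumes thinness at only one scale.

**Lemma 6.** *There is $\varepsilon>0$ with the following property. If $x\in\Sigma$, $t=u(x)\in I$, $\rho\le\varepsilon$ and $K_t\cap B_{2\rho}(x)\subset\{y\le\varepsilon\rho\}$, then $u<t+\rho^2$ on $B_\rho(x)$.*

*Proof.* Otherwise, blow up counterexamples $(x_i,t_i,\rho_i)$ with $\varepsilon_i\to0$. In the limit, $K'_1$ meets $\bar B_1$, and $K'_s\cap B_2\subset\partial\mathbb H$ for $s>0$. So the convex set $K'_{1/2}$ has empty interior before extinction.

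By Theorem A, the limit is the barrier plane up to time $1$ at least. Then (F4) shows that $x_i\in K_s$ for some $s>t_i$. This contradicts $u(x_i)=t_i$. $\square$

Now fix a pop point $(p,t_p)$ with $t_p\in I$, and shift time so that $t_p=0$. **All constants in Sections 4 and 5 are independent of this point.** Use Fermi coordinates $(x,y)$, where $x$ denotes normal coordinates on $\Sigma$ at $p$. Put $Z_r=\{|x|<r,\ 0\le y<r\}$. All radii are at most a small constant $r_0$.

For $t<u(x,0)$, let $g(x,t)>0$ be the height of the first point of $\partial K_t$ above $x$. It decreases in $t$. Where $K_t$ is the subgraph of a smooth $g$, we have
$$g_t=a^{ij}(x,g,Dg)\,g_{ij}+b(x,g,Dg). \tag{4}$$
The coefficients are smooth, with $a^{ij}(0,0,0)=\delta^{ij}$ and $b(0,0,0)=H_\Sigma(p)$. For $|Dg|\le1$, the eigenvalues of $a^{ij}$ lie in $[\frac14,2]$ and $|b|\le b_0$, for some constant $b_0>0$.

Any blow-up limit centered at pop points has density $2$ at the origin. By Lemma 5 it is the barrier plane for $t<0$. Hence (F4) gives:

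$(\dagger)$ For all $R,\eta>0$ and all $t<0$ close enough to $0$, the set $K_t\cap Z_{R\sqrt{|t|}}$ is the subgraph of a smooth $g$ with $g\le\eta\sqrt{|t|}$ and $|Dg|\le\eta$.

Say that $\operatorname{Gr}(r,T)$ holds if, for $-r^2\le t\le-T$, the set $K_t\cap Z_r$ is the subgraph of a smooth $g$ over $\{|x|<r\}$ with $|Dg|\le1$.

By $(\dagger)$, $\operatorname{Gr}(r,r^2/4)$ holds, and $K_t\cap Z_r\subset\{y\le r/10\}$ for $t\ge-r^2$. In particular, $\operatorname{Gr}(r,T)$ persists when $r$ decreases or $T$ increases.

**Lemma 7.** *$g(x,-r^2/2)\le Cr^2$ for $|x|<r$.*

*Proof.* Regard (4) as a linear equation for $L=\partial_t-a^{ij}\partial_{ij}$, so that $|Lg|\le b_0$. With $R^2=32n$, the function
$$\phi=|t|^{1/4}-R^{-2}|t|^{-3/4}|x|^2$$
satisfies $L\phi\le-\frac18|t|^{-3/4}$ and vanishes on $|x|=R\sqrt{|t|}$.

Suppose $g(\cdot,-s^2)\ge8b_0s^2$ on $\{|x|\le Rs\}$ for some small $s$. The maximum principle on $\{|x|\le R\sqrt{|t|},\ -s^2\le t<0\}$ gives $g\ge8b_0s^{3/2}\phi$. Then $g(0,t)\ge c|t|^{1/4}$ as $t\uparrow0$, contradicting $(\dagger)$.

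Taking $s=r/2$, we get $\min_{|x|\le Rr}g(x,-r^2/4)\le2b_0r^2$. The Harnack inequality, applicable by $(\dagger)$, gives the claim. $\square$

**Lemma 8.** *There is $C_1$ with the following property. Suppose $\operatorname{Gr}(r,T)$ holds with $T\le r^2/4$. Let $r/2\le r'\le r$, and suppose*
$$g(\cdot,-2T)\le h\ \text{ on }\{|x|<r'\},\qquad T':=C_1hr\le T.$$
*Put $r''=r'-C_1h$. Then $\operatorname{Gr}(r'',T')$ holds, and $|u(x,0)|\le T'$ for $|x|<r''$.*

*Proof.* Take $\varepsilon\le\frac1{10}$ small enough for Lemma 6 and for (F4) with $\eta=\frac12$. Put $\rho=h/\varepsilon$ and $C_1=20/\varepsilon$. Then $T'=20\rho r$ and $\rho\le r/80$. By nestedness,
$$K_t\cap Z_{r'}\subset\{y\le\varepsilon\rho\}\qquad\text{for }t\ge-2T.$$

Let $\bar u=\max(u,-2T)$ on $\Sigma$. Consider a segment of length less than $\rho$ in $\{|x|<r'-3\rho\}$, with endpoints $x,z$. We claim that $\bar u(z)\le\bar u(x)+\rho^2$. Indeed, if $\bar u(z)>\bar u(x)$, then $u$ takes the value $\bar u(x)$ somewhere on the segment, and Lemma 6 applies at that point.

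Subdividing radial segments and using $\bar u(p)=0$, we get
$$|\bar u|\le\rho^2(r/\rho+1)\le2\rho r<2T.$$
Hence $|u(x,0)|\le2\rho r$ for $|x|<r'-3\rho$.

Now let $|x|<r''$ and $-T\le t\le-T'$. Then $t-16\rho^2\ge-2T$ and $t+16\rho^2<-2\rho r$. So in the parabolic ball of radius $4\rho$ about $((x,0),t)$, the set $\mathcal K$ contains the barrier and lies in $\{y\le\varepsilon\rho\}$. Applying (F4) at all these points gives $\operatorname{Gr}(r'',T')$. $\square$

Apply Lemma 8 with $T=r^2/4$, $r'=r$ and $h=Cr^2$. After renaming $r$, we obtain a constant $C_2$ such that
$$\operatorname{Gr}(r,C_2r^3)\ \text{ holds for }r\le r_0,\qquad |u(x,0)|\le C_2|x|^3\ \text{ for }|x|<r_0. \tag{5}$$

## 5. Smoothness up to the pop

Suppose $\operatorname{Gr}(r,T)$ holds, $|x|<r$ and $-r^2/2\le t\le-T$. Put $d=(r-|x|)/2$ and
$$w(x',t')=d^{-1}\big(g(x+dx',t+d^2t')-g(x,t)\big)\quad\text{on }Q_1=\bar B_1\times[-1,0]. \tag{6}$$
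Since $|Dg|\le1$, interior estimates for (4) bound every derivative of $w$ on $Q_1$ uniformly. In particular,
$$|D^\alpha\partial_t^jg(x,t)|\le C_{\alpha,j}\,d^{-|\alpha|-2j}. \tag{7}$$

**Lemma 9.** *Let $t_*=C_2r_0^3$. Every derivative of $g$ is uniformly bounded on*
$$\Omega_p=\{-t_*\le t<0,\ \ 8C_2|x|^3\le|t|\}.$$

*Proof.* For $(x,t)\in\Omega_p$, use (5) and (7) with $C_2r^3=|t|$. Then $d\ge r/4$, so
$$|D^\alpha\partial_t^jg(x,t)|\le C_{\alpha,j}|t|^{-(|\alpha|+2j)/3}.$$
Let $f=D^\alpha\partial_t^jg$ and $k=|\alpha|+2j$. It follows that $|\partial_t^{k+1}f|\le C|t|^{-k-2/3}$.

The segment from $(x,-t_*)$ to $(x,t)$ lies in $\Omega_p$. Taylor's formula in time along it gives
$$|f(x,t)|\le C+C\int_{-t_*}^t(t-s)^k|s|^{-k-2/3}\,ds\le C+C\int_{-t_*}^0|s|^{-2/3}\,ds<\infty. \qquad\square$$

**Proof of Theorem B.** Return to the original time variable. Fix a pop point $(p_0,t_0)$ with $t_0\in I$, and a small closed ball $U\subset\Sigma$ about $p_0$. Define the Lipschitz function
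$$\beta(x)=\max\{t_p-8C_2\,d_\Sigma(x,p)^3:\ (p,t_p)\in\mathcal P,\ p\in U,\ t_p\in I\}.$$
By (5), $\beta(p)=t_p$ at all these pop points.

The definition of $g$ does not depend on a choice of pop point. By Lemma 9, all derivatives of $g$ are bounded on the Lipschitz domain $\{t<\beta(x)\}$ near $(p_0,t_0)$. By Stein's extension theorem [St, Chapter VI], $g$ extends to a smooth function $\tilde g$ on a neighborhood of $(p_0,t_0)$.

At each of these pop points, $\tilde g=0$ by $(\dagger)$, and $\tilde g_t\le-c_0$ by (F1). The implicit function theorem gives, near $(p_0,t_0)$,
$$\tilde g(x,t)=\mu(x,t)\big(\tau(x)-t\big),$$
with $\mu>0$ and $\tau$ smooth. Thus $\tau(p)=t_p$. Since $g>0$, we also have
$$\tau(x)\ge\beta(x)\ge\tau(p)-8C_2\,d_\Sigma(x,p)^3 .$$
Hence $d\tau(p)=0$ and $\nabla^2\tau(p)\ge0$. Passing to the limit in (4) at $(p,t_p)$ gives
$$H_\Sigma(p)=-\mu(p,t_p)\big(1+\Delta\tau(p)\big)<0 .$$

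The Taylor series of $\tau$ at a pop point is determined by $g$. So a partition of unity yields one function $\tau\in C^\infty(\Sigma)$ with these Taylor series.

Pop times in $I$ are critical values of $\tau$. By Yomdin's quantitative Sard theorem [Y], the critical values of a $C^k$ function on a compact $n$-manifold have upper Minkowski dimension at most $n/k$. So the pop times in $I$ have Minkowski dimension zero.

Finally, the map $p\mapsto(p,\tau(p))$ is Lipschitz on $\{d\tau=0\}$ for the parabolic metric. Therefore $\mathcal H^n(\mathcal P\cap\{t\in I\})<\infty$, while $\mathcal H^n(\mathcal S\setminus\mathcal P)=0$. $\square$

## 6. Analytic barriers

Assume the hypotheses of Theorem C. The coefficients of (4) are then real analytic. We need a uniform form of classical Gevrey regularity (compare [KN]). We prove it using Angenent's parameter trick [A].

**Lemma 10.** *There is $C_3\ge1$ such that, in the situation of (6), for all $\alpha$ and $j$,*
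$$|D^\alpha\partial_t^jg(x,t)|\le(C_3/d)^{|\alpha|+2j}\,|\alpha|!\,j^{3j}\qquad(0^0=1).$$

*Proof.* The function $w$ solves $w_t=F[w]=F(x,w,Dw,D^2w)$. Here $F$ is holomorphic and bounded on a complex neighborhood of the $2$-jets of $w$, with uniform size and bound.

Fix a smooth $\chi$ on $Q_1$ that vanishes near the parabolic boundary and has $\chi(0,0)=1$. For small $\lambda\in\mathbb R^n$, put $w^\lambda(x,t)=w(x+\chi(x,t)\lambda,t)$. By the chain rule, $w^\lambda_t=F_\lambda[w^\lambda]$. The function $F_\lambda$ is smooth in $(x,t)$, holomorphic in $\lambda$ and the jet variables, and equal to $F$ near the parabolic boundary.

Let $E$ consist of the complex functions $\varphi\in C^{5/2,5/4}(Q_1)$ that vanish on the parabolic boundary and satisfy $\varphi_t(\cdot,-1)=0$. Let $E'$ consist of the functions in $C^{1/2,1/4}(Q_1)$ that vanish at $t=-1$. The map
$$(\lambda,\varphi)\mapsto(w+\varphi)_t-F_\lambda[w+\varphi]\in E'$$
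is holomorphic and uniformly bounded on a fixed ball in $\mathbb C^n\times E$. By Schauder theory, its derivative in $\varphi$ at $(0,0)$ has a uniformly bounded inverse.

The implicit function theorem gives a bounded holomorphic zero $\varphi(\lambda)$ on a ball of uniform radius. By uniqueness, $\varphi(\lambda)=w^\lambda-w$ for real $\lambda$. Evaluating at $(0,0)$, we see that $w_0=w(\cdot,0)$ is holomorphic and bounded on a polydisc of uniform radius $2c$. Shrink $c$ so that the $2$-jet of $w_0$ stays a definite distance inside a region where $F$ is holomorphic and $|F|\le M$.

Given $j\ge1$, define $w_{k+1}=w_0+\int_0^tF[w_k]\,ds$ for $k<j$. Let $c'$ be a small uniform constant. By induction and Cauchy's estimates, $w_k$ is holomorphic and $|w_k-w_0|\le M|t|$ on the polydisc of radius $c(2-k/j)$, for complex $|t|\le c'/j^2$.

Also by induction, $w_k$ and $w$ have the same time derivatives up to order $k$ at $t=0$ and real $x$. Cauchy's estimates for $w_j$ now give
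$$|D^\alpha\partial_t^jw(0,0)|\le C^{1+|\alpha|+j}\,\alpha!\,j!\,j^{2j}.$$
Scaling back proves the lemma. $\square$

Call a pop point $(p,t_p)$ **flat** if $\tau-t_p$ vanishes to infinite order at $p$. With $t_p=0$, this says that
$$\lim_{t\uparrow0}D^\alpha g(0,t)=0\quad\text{for every }\alpha. \tag{8}$$
We cannot apply analytic continuation at time $0$ directly, since the film may already have holes arbitrarily close to $p$. The next proposition replaces it.

**Proposition 11.** *Let $(p,0)$ be flat. There are $\gamma\in(0,\frac1{100}]$, $C_4$ and $r_1>0$ with the following property. If $r\le r_1$, $T\le8C_2r^3$ and $\operatorname{Gr}(r,T)$ holds, then*
$$g(x,-2T)\le C_4T\qquad\text{for }|x|\le r(1-T^\gamma).$$

*Proof.* Put $c=1/(16\sqrt n\,C_3)$. Define $\kappa$ by $(1-c)^\kappa=\frac12$, and let $\gamma=\min\{\frac1{100},\frac1{80\kappa}\}$. We take $r_1$, and hence $T$, as small as needed.

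Let $J=\lceil T^{-1/40}\rceil$. Extrapolate $g$ to time $0$ by the Taylor polynomial
$$P=\sum_{j<J}P_j,\qquad P_j(x)=\frac{(2T)^j}{j!}\,\partial_t^jg(x,-2T).$$

*Step 1: analytic bounds.* For $|x|\le r(1-T^\gamma)$ and $d=(r-|x|)/2$, we have $T/d^2\le CT^{1/3-2\gamma}$. Since $\frac13-\frac1{50}-\frac3{40}>\frac15$, it follows that $2C_3^2J^3T/d^2\le T^{1/5}\le\frac12$. Lemma 10 gives
$$|D^\alpha P_j(x)|\le T^{j/5}(C_3/d)^{|\alpha|}|\alpha|!,\qquad |D^\alpha P(x)|\le2(C_3/d)^{|\alpha|}|\alpha|!. \tag{9}$$

*Step 2: smallness at the origin.* For $-2T\le s<0$, apply Lemma 10 at $(0,s)$, using (5) with radius $(|s|/C_2)^{1/3}$. For $|\alpha|\le J/2$ this gives
$$|D^\alpha\partial_t^Jg(0,s)|\le C^J|s|^{-5J/6}\,|\alpha|!\,J^{3J}.$$
By (8), $D^\alpha P(0)$ is minus the Taylor remainder. Hence, for $|\alpha|\le J/2$,
$$|D^\alpha P(0)|\le\int_{-2T}^0|s|^{J-1}|D^\alpha\partial_t^Jg(0,s)|\,ds\le|\alpha|!\,(CJ^3T^{1/6})^J\le|\alpha|!\,e^{-J}. \tag{10}$$

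*Step 3: propagation of smallness.* Fix a unit vector $\mathbf e$ and put $f(s)=P(s\mathbf e)$. By (9), for each $s\in[0,r(1-T^\gamma)]$ the function $f$ extends holomorphically to the disc $|z-s|\le4c(r-s)$, with $|f|\le4$. These extensions agree on overlaps.

Let $s_k=r(1-(1-c)^k)$, and let $\Delta_k$ be the closed disc with center $s_k$ and radius $c(r-s_k)$. Sum the Taylor series at $0$, using (10) up to order $J/2$ and (9) beyond. This gives $|f|\le4e^{-J/2}$ on $\Delta_0$.

The disc $\Delta_{k+1}$ lies in the concentric double of $\Delta_k$. Hadamard's three circles theorem, with radii in ratio $1:2:4$, gives inductively
$$\sup_{\Delta_k}|f|\le4\exp(-2^{-k}J/2)\qquad\text{as long as }(1-c)^k\ge T^\gamma.$$
These discs cover $[0,r(1-T^\gamma)]$, and for them $2^{-k}\ge T^{\gamma\kappa}\ge T^{1/80}$. Therefore
$$|P(x)|\le4\exp\big(-\tfrac12T^{-1/80}\big)\le T\qquad\text{for }|x|\le r(1-T^\gamma). \tag{11}$$

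*Step 4: return to $g$.* Fix such an $x$, and form $w$ as in (6) at $t=-2T$. The positive function $\hat w=w+g(x,-2T)/d$ solves
$$\hat w_t-a^{ij}\hat w_{ij}=d\,b.$$
Viewed as functions on $Q_1$, the coefficients $a^{ij}$ and $b$ have uniformly bounded derivatives.

The Harnack inequality gives $\hat w\le C(\hat w(0,0)+d)$ on $B_{1/2}\times\{-\frac12\}$. Since $\hat w$ decreases in time, the same bound holds on $B_{1/2}\times[-\frac12,0]$. Schauder estimates then give
$$|\partial_t^jg(x,-2T)|\le Cd^{-2j}\big(g(x,-2T)+d^2\big),\qquad 1\le j\le4.$$
As $T/d^2$ is small,
$$\sum_{j=1}^4|P_j(x)|\le\tfrac12\,g(x,-2T)+CT.$$
By (9), $\sum_{5\le j<J}|P_j(x)|\le2T$. Since $P_0=g(\cdot,-2T)$, the claim follows from (11). $\square$

**Proof of Theorem C.** Let $(p,0)$ be a flat pop point. For small $\rho_0$, put
$$T_k=2^{-k}C_2\rho_0^3,\qquad \rho_{k+1}=\rho_k(1-2T_k^\gamma).$$
Then $\rho_k\ge\rho_0/2$, so $T_k\le8C_2\rho_k^3$ for all $k$.

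By (5), $\operatorname{Gr}(\rho_0,T_0)$ holds. Suppose $\operatorname{Gr}(\rho_k,T_k)$ holds. By Proposition 11, Lemma 8 applies with $h=C_4T_k$ and $r'=\rho_k(1-T_k^\gamma)$. For $\rho_0$ small,
$$C_1C_4T_k\rho_k\le T_{k+1},\qquad C_1C_4T_k\le\rho_kT_k^\gamma .$$
So $\operatorname{Gr}(\rho_{k+1},T_{k+1})$ holds, and $|u(x,0)|\le T_{k+1}$ for $|x|<\rho_{k+1}$.

Let $k\to\infty$. Over $\{|x|<\rho_0/2\}$ we find that $u(x,0)=0$, and that the film is a graph for all small negative $t$, with $|Dg|\le1$ and $g\le C|t|$. So every point of this ball pops at time $0$. By (7) and interpolation, all spatial derivatives of $g$ tend to zero there as $t\uparrow0$. Thus these pop points are flat.

The set of points of $\Sigma$ that have a flat pop at a given time is therefore open. It is also closed, because $\mathcal P$ is closed and $\tau$ is smooth. So it is a union of components of $\Sigma$, and $H_\Sigma<0$ on them by Theorem B. A point $p$ can pop only at time $u(p)$. Hence the flat pop points form finitely many sets $\Sigma_j\times\{t_j\}$.

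The other pop points with time in $I$ form a compact set over the remaining components. Near the projection $p$ of any one of them, their projections lie in the zero set of some $f=\partial_i\tau$ that vanishes to a finite order $k$ at $p$.

Near $p$, this zero set is contained in the smooth hypersurfaces $\{D^\alpha f=0,\ dD^\alpha f\ne0\}$ with $|\alpha|<k$. So it is $(n-1)$-rectifiable. Choose a basis $e_1,\dots,e_n$ with $\partial_{e_l}^kf(p)\ne0$ for all $l$. By Rolle's theorem, each line parallel to some $e_l$ meets the zero set at most $k$ times in a small ball about $p$. The area formula for the $n$ projections along the $e_l$ shows that the zero set has finite $\mathcal H^{n-1}$ measure in that ball.

Compactness, and the Lipschitz property of $p\mapsto(p,\tau(p))$ on $\{d\tau=0\}$, give the asserted measure bound. The bound on $\dim\mathcal S$ follows from Theorem A(2). For a bounded Euclidean domain, $H_\Sigma>0$ at a point farthest from the origin, which gives the last assertion. $\square$
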